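\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\BFR}{\mathbf{R}}
\newcommand{\BFC}{\mathbf{C}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\er}{\mathbf{e}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\be}{\begin{equation}}
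\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Arnold diffusion of concentrated vortices]{Arnold diffusion of concentrated vortices of the Euler equation on 2-d domains and the instability of energy saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ concentrated vortices of the unforced Euler equation on a smooth bounded domain $\Omega\subset\BFR^2$. We prove that two additional vortices, of arbitrarily small circulation and energy, can carry them in polynomial time between any two configurations on a compact connected level set of the Kirchhoff-Routh Hamiltonian. The only assumption excludes an overdetermined boundary identity, which cannot hold unless $\p\Omega$ is piecewise analytic. As a consequence, the steady vortex patches of radius $r$ at a non-degenerate saddle of the Hamiltonian, whether linearly stable or not, are displaced by a distance of order one by a perturbation whose $L^p$ norm is a positive power of $r$, for $p$ close to $1$. For point vortices in a background vorticity we obtain the converse of the energy criterion: an equilibrium is Lyapunov stable if and only if it is a strict local extremum of the Hamiltonian.
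\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

Let $\Omega\subset\BFR^2\simeq\BFC$ be a smooth bounded domain. Once the circulations along the inner components of $\p\Omega$ are fixed, the Euler equation with the slip boundary condition reads
\be \label{E:Euler}
\p_t\omega+u\cdot\nabla\omega=0,\qquad u=-i\nabla\psi,\qquad \psi(x)=\int_\Omega G(x,y)\omega(y)\,dy+h(x).
\ee
Here $G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y)$ is the hydrodynamic Green function and the harmonic function $h$ carries the circulations, see \cite[Section 2.1]{LWZ}. The function $g$ is symmetric and harmonic in each variable, and $G(\cdot,y)$ and $h$ are locally constant on $\p\Omega$.

Fix $\mu_1,\ldots,\mu_N\in\BFR\backslash\{0\}$ and let $\CF$ be the set of $X=(x_1,\ldots,x_N)\in\Omega^N$ with distinct entries. Concentrated vortices of these strengths move approximately by the point vortex system
\be \label{E:PV} \begin{split}
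&\dot X=Y(X),\qquad Y_j=-i\mu_j^{-1}\nabla_{x_j}H,\\
&H(X)=\sum_{j<k}\mu_j\mu_kG(x_j,x_k)+\sum_j\Big(\tfrac12\mu_j^2g(x_j,x_j)+\mu_jh(x_j)\Big).
\end{split} \ee
At every non-degenerate critical point $X_*$ of the Kirchhoff-Routh Hamiltonian $H$, Long, Wang, and Zeng \cite{LWZ} constructed steady vortex patches of small radius. They reduced the linear stability of these patches to that of a small Hamiltonian perturbation of $DY(X_*)$, and proposed to study the nonlinear dynamics nearby.

The energy criterion of Kelvin and Arnold \cite{Ke87,Ar66} concerns extrema of the energy and leaves the saddles undecided. A saddle may be linearly stable, and for $N=2$ it may even be enclosed by KAM tori of \eqref{E:PV}, which trap all nearby point vortex orbits forever. In this paper we show that such barriers do not survive small perturbations of the vorticity, and that only the value of $H$ does.

Some assumption is needed, since in a disk the angular impulse is conserved too. Let
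\[
\psi_X=\sum_j\mu_jG(\cdot,x_j)+h .
\]
We call $X\in\CF$ {\it exceptional} if there exist a nonzero infinitesimal rigid motion $Z(x)=Z_0+i\lambda x$, with $Z_0\in\BFC$ and $\lambda\in\BFR$, and an affine function $\ell$ such that
\be \label{E:exc}
Z\cdot\nabla\psi_X-\ell\ \text{ is locally constant on }\p\Omega.
\ee
By Lemma \ref{L:exc}, there are no exceptional configurations at all unless $\p\Omega$ is real analytic outside a finite set. In particular, they all disappear after a suitable arbitrarily $C^\infty$-small change of $\p\Omega$ near one point.

The first theorem is the diffusion result.

\begin{theorem} \label{T:diffusion}
Let $O\subset\subset\CF$ be open with no exceptional configuration in $\overline O$, and let $X^a,X^b$ lie in the same connected component of $O\cap\{H=E\}$. There exist an integer $L$, depending only on $N$, and $\gamma_0>0$ with the following property. Let $0<\gamma<\gamma_0$, $r=\gamma^L$, and $|X^0-X^a|\le\gamma^3$. Then there exist $T\le\gamma^{-4N-1}$, a path $\bw=(w_1,\ldots,w_{N+2})$, and a solution of \eqref{E:Euler}
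\[
\omega(t)=\sum_{j=1}^{N+2}\frac{\mu_j}{\pi r^2}\chi_{\Omega_j(t)},\qquad |\Omega_j(t)|=\pi r^2,\qquad |\mu_{N+1}|+|\mu_{N+2}|\le3\gamma,
\]
such that the following hold for $0\le t\le T$, where $X_\bw=(w_1,\ldots,w_N)$.
\begin{enumerate}
\item $B(w_j,r-r^2)\subset\Omega_j(t)\subset B(w_j,r+r^2)$, and $|w_j-w_k|\ge\gamma^2$ for $j\ne k$.
\item $X_\bw(0)=X^0$ and $|H(X_\bw(t))-E|\le\gamma$.
\item $X_\bw(T)$ is within distance $\gamma$ of $X^b$ or of $\p O$.
\end{enumerate}
The same holds with the first $N$ patches replaced by point vortices, which start at $X^0$ and stay within distance $r$ of $w_1(t),\ldots,w_N(t)$.
\end{theorem}

\begin{remark}
Suppose that $X^a$ and $X^b$ lie on a compact component of $\{H=E\}$ containing no exceptional configuration. Then $O$ may be chosen with $H\ne E$ on $\p O$, so by (2) the vortices do arrive near $X^b$. All level sets are compact when $N=2$ and $\mu_1\mu_2<0$. Nothing is assumed about the dynamics of \eqref{E:PV}, and $E$ may be a critical value.
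\end{remark}

Define $p_0>1$ by $1-1/p_0=1/(4L)$. The next theorem is on the steady patches
\[
\omega_r^*=\sum_{j=1}^N\frac{\mu_j}{\pi r^2}\chi_{\Omega_j^*}
\]
of \cite[Theorem 1.1]{LWZ}, with all radii equal to $r$.

\begin{theorem} \label{T:patch}
Let $X_*$ be a non-degenerate, non-exceptional critical point of $H$ with $D^2H(X_*)$ indefinite. There exists $c>0$ such that for every small $r$ there is a vortex patch solution as in Theorem \ref{T:diffusion} with
\[
|\omega(0)|_{L^\infty}=|\omega_r^*|_{L^\infty},\qquad |\omega(0)-\omega^*_r|_{L^p}\le r^{\frac1{3L}},\quad 1\le p\le p_0,
\]
and $\mathrm{dist}(\Omega_j(T),\Omega^*_j)\ge c$ for some $j\le N$ and some $T\le1/r$.
\end{theorem}

Since $L^{p_0}\subset H^{-1}$, the perturbation is small in the energy norm as well. Remark \ref{R:example} gives linearly stable steady states to which the theorem applies.

In the limit $r=0$ we obtain a sharp criterion. In the vortex-wave system \cite{MP91} the vorticity is $\sum\mu_j\delta_{x_j(t)}+\omega'(t)$, where $\omega'$ is bounded and compactly supported in $\Omega\backslash\{x_1,\ldots,x_N\}$. The part $\omega'$ is transported by the full velocity, and $x_j$ moves with this velocity less its own singular term. An equilibrium $X_*$ is {\it stable in $L^p$} if for every $\epsilon>0$ there is $\delta>0$ such that $|X(0)-X_*|+|\omega'(0)|_{L^p}<\delta$ implies $|X(t)-X_*|<\epsilon$ as long as the solution exists.

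\begin{theorem} \label{T:VW}
Let $1<p\le p_0$. A non-exceptional critical point of $H$, degenerate or not, is stable in $L^p$ for the vortex-wave system if and only if it is a strict local extremum of $H$.
\end{theorem}

We stress what is not proved. The perturbation in Theorem \ref{T:patch} is a power of $r$, so Lyapunov instability of $\omega_r^*$ for one fixed $r>0$ remains open. The exponent $p_0$ is close to $1$, and our perturbations change the distribution function of the vorticity slightly.

There is a large literature on the stable side. Burton \cite{Bu05} proved $L^p$ stability of strict local maximizers of the energy among rearrangements, and Cao and Wang \cite{CW17} applied the energy method to concentrated patches. They recently proved confinement for all time of one vortex, or two of opposite signs, near a strict extremum of $H$ \cite{CW26}. For general configurations the classical results \cite{MP93,BM18} reach logarithmic times, and Meyer \cite{Me25} keeps nearly circular vortices concentrated for algebraically long times as long as they remain separated. On the unstable side, Donati \cite{Do24} constructed concentrated solutions which leave a linearly unstable configuration. The controllability results of Shnirelman \cite{Sh99} and of Dorsz and Glass \cite{DG22} use an external force and a vortex with prescribed motion, respectively. In our theorems there is neither a linear instability nor an external control.

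Our mechanism is the following. Two weak vortices of almost opposite strengths travel rapidly along a circle passing through $x_1$. On average they act as one weak vortex at the center of the circle. At each passage they are scattered by $x_1$, and the scattering angle is so sensitive that the initial data can select every new circle almost freely. This produces a small control in all directions of $\CF$. The energy exchanged is stored in the separation of the pair, and the motion is chosen so that this store never runs out.

Several ideas are borrowed. Steering slow variables by selecting fast hyperbolic motions is due to Gelfreich and Turaev \cite{GT08}, see also \cite{BG08,BDG}. The use of Poincar\'e recurrence to overcome a drift comes from control theory \cite{Bo81} and appears in Arnold diffusion in \cite{GLS20}. Our limiting return map is a standard map near its anti-integrable limit \cite{AA90}. The passage to vortex patches needs exponential accuracy, because \eqref{E:PV} may be chaotic. There we combine Neishtadt's iteration \cite{Ne84} with a moving version of the weighted $L^1$ functional of \cite{WP85,SV09}.

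Section \ref{S:Pre} contains the preliminaries. The return map of the weak pair is computed in Section \ref{S:pair} and used in Section \ref{S:steer} to steer the point vortices. In Section \ref{S:patch} we pass to patches, and the theorems are proved in Section \ref{S:proofs}.

\vspace{.08in}
\noindent{\bf Notations.}
\begin{itemize}
\item Vectors in $\BFR^2$ are written as complex numbers, with $z_1\cdot z_2=\mathrm{Re}(\bar z_1z_2)$.
\item We assume $m=\mu_1/2\pi>0$. This can be arranged by reflecting $\Omega$ and changing the sign of the vorticity.
\item The weak pair has the strengths
\[
\mu_{N+1}=\gamma+\kappa,\qquad \mu_{N+2}=-\gamma,\qquad \kappa=\ep\gamma^2/2\pi ,
\]
where $\ep>0$ is small and is fixed before $\gamma$.
\item $H^+,Y^+$ denote \eqref{E:PV} for all $N+2$ vortices, and $H^\kappa,Y^\kappa$ denote \eqref{E:PV} for $N$ vortices with $\mu_1$ replaced by $\mu_1+\kappa$.
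\end{itemize}

\section{Preliminaries: exceptional configurations, control directions, and reference paths} \label{S:Pre}

\subsection{Exceptional configurations}

\begin{lemma} \label{L:exc}
If some configuration is exceptional, then $\p\Omega$ is real analytic outside a finite set.
\end{lemma}

\begin{proof}
Near a boundary point write $\psi_X=\mathrm{Im}f+const$, where $f$ is holomorphic in $\Omega$, smooth up to $\p\Omega$, and real there. After $\p\Omega$ is flattened conformally, $f$ extends by reflection. Hence $Zf'$ has finitely many zeros on $\p\Omega$. Near any other boundary point use $f$ as a coordinate, $x=x(f)$. We have $Z\cdot\nabla\psi_X=\mathrm{Im}(Zf')$ and $\ell=\mathrm{Im}(cx)+const$ for some $c\in\BFC$. By \eqref{E:exc},
\[
\Xi(f)=Z(x(f))/x'(f)-c\,x(f)
\]
has constant imaginary part on a real interval, so it extends holomorphically across it. Thus $x(f)$ solves the regular analytic equation $x'=Z(x)/(\Xi(f)+cx)$ on this interval and is analytic.
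\end{proof}

The function $\psi_X^e=\psi_X+m\log|\cdot-x_1|$ is harmonic near $x_1$. For small $\zeta\in\BFC$ let
\be \label{E:W} \begin{split}
&W(\zeta;X)=\psi^e_X(x_1+\zeta)-\psi^e_X(x_1)-\zeta\cdot\nabla\psi_X^e(x_1),\\
&\bV=(V_1,\ldots,V_N),\quad V_j=-i\mu_j^{-1}\nabla_{x_j}W,\qquad k=(i\zeta)\cdot\nabla_\zeta W,
\end{split} \ee
where $\nabla_{x_j}$ is taken at fixed $\zeta$. These functions are harmonic in $\zeta$ and are $O(|\zeta|^2)$.

\begin{lemma} \label{L:indep}
If $X$ is not exceptional, the $2N+1$ real components of $(\bV,k)(\cdot\,;X)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose $\sum\xi_j\cdot\nabla_{x_j}W+\lambda k=0$ and let $Z(x)=\xi_1+i\lambda(x-x_1)$. The operator $Z\cdot\nabla_x+\xi_1\cdot\nabla_{x_1}$ annihilates $\log|x-x_1|$. Therefore
\[
Z\cdot\nabla\psi_X(x)+\sum_j\mu_j\,\xi_j\cdot\nabla_{x_j}G(x,x_j)=\ell(x)
\]
near $x_1$, for an affine $\ell$. By analyticity this holds on $\Omega\backslash\{x_1,\ldots,x_N\}$. The sum is locally constant on $\p\Omega$, so \eqref{E:exc} holds and we must have $Z=0$. Thus $\xi_1=0$ and $\lambda=0$. Since $\ell$ has no pole at $x_j$, the other $\xi_j$ vanish too.
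\end{proof}

\subsection{Control directions}

Linear independence is an open condition, so it holds on a compact neighborhood $\CK\subset\CF$ of $\overline O$. Fix $R_0\in(0,1)$ such that $2R_0$ is less than the distance from $x_1$ to the other vortices and to $\p\Omega$, for all $X\in\CK$. For $0<R\le R_0/4$ let
\[
K(\theta;X)=-\frac{2\pi}mk(Re^{i\theta};X),\qquad F(\theta;X)=\big(2\pi R^2\bV(Re^{i\theta};X),\,K(\theta;X)\big)\in\BFR^{2N+1}.
\]
This will be the effect of one loop of the weak pair. As $R\to0$, it has very different sizes in different directions, so we use the adapted inner product
\[
\langle \bv,\wt\bv\rangle_X=\bv^T\Sigma^{-1}\wt\bv,\qquad \Sigma=\Sigma(X)=\frac1{2\pi}\int_0^{2\pi}FF^Td\theta>0,
\]
with norm $\|\cdot\|_X$. Let $b(X)>0$ be the root mean square of $K$, and let $\Sigma_*$ be the last column of $\Sigma$. The last entry of $\Sigma_*$ is $b^2$, and $\|\Sigma_*\|_X=b$. The last entry of any vector $\bv$ satisfies
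\be \label{E:last}
|v_{2N+1}|=|\langle\Sigma_*,\bv\rangle_X|\le b\|\bv\|_X .
\ee

\begin{lemma} \label{L:span}
There exist $c_1\in(0,1]$ and $C_1>0$, independent of $X\in\CK$ and $R$, such that
\[
b\le C_1R^2,\qquad \|F\|_X+\|\p_\theta F\|_X\le C_1,
\]
and for each $\mathbf n$ with $\|\mathbf n\|_X=1$ there is a $\theta$-interval of length $c_1$ on which
\[
\langle\mathbf n,F\rangle_X\le-c_1,\qquad|\p_\theta K|\ge c_1b .
\]
\end{lemma}

\begin{proof}
The bound on $b$ is clear. Let $f=\sum_{n\ge2}\mathrm{Re}(f_n\zeta^n)$ be a combination of the components of $(\bV,k)$ with a unit coefficient vector. Then $|f_n|\le CR_0^{-n}$. By Lemma \ref{L:indep} and compactness, $\max_{n\le n_0}|f_n|\ge c$ with uniform $n_0$ and $c>0$. Hence $f(Re^{i\theta})$ has root mean square at least $cR^{n_0}/2$. After division by this mean it belongs to the set $\mathcal G$ of real functions with mean $0$, mean square $1$, and $n$-th Fourier coefficient at most $C2^{-|n|}$. Here $C$ is independent of $R$ and $X$.

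The set $\mathcal G$ is compact in $C^1$ and consists of nonconstant analytic functions. For $f,\wt f\in\mathcal G$ there is a point where $f<0$ and $\p_\theta\wt f\ne0$. By compactness, $f\le-c_1$ and $|\p_\theta\wt f|\ge c_1$ on an interval of length $c_1$, with a uniform $c_1$. The lemma follows since $K/b$ and $\langle\mathbf n,F\rangle_X$ belong to $\mathcal G$.
\end{proof}

\subsection{Reference paths}

Multiply $H^\kappa$ by a fixed cutoff in $C_0^\infty(\CF)$ which equals $1$ near $\CK$, and keep the notation $H^\kappa$, $Y^\kappa$. The flow $\Phi^t$ of $Y^\kappa$ is then complete and preserves $H^\kappa$ and the volume.

\begin{lemma} \label{L:path}
There exists $C$ such that the following holds for all $\rho\in(0,1)$, all small $\kappa$, and all $X_0$ with $|X_0-X^a|\le\kappa$. There are $T\le C(\rho\kappa)^{-2N}$ and a smooth path $X_\circ(t)$, $t\in\BFR$, with
\[
\dot X_\circ=Y^\kappa(X_\circ)+\kappa\nu(t),\qquad|\nu|_{C^3}\le\rho,\qquad|H^\kappa(X_\circ)-E|\le C\kappa,
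\]
and $X_\circ(0)=X_0$, $X_\circ([0,T])\subset\overline O$, $X_\circ(T)\in\{X^b\}\cup\p O$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the union of the segment $[X_0,X^a]$ and the component of $O\cap\{H=E\}$ containing $X^a$. It is connected, and $|H^\kappa-E|<C\kappa$ on it. By a $\delta$-chain we mean a finite sequence in $\Omega^N\cap\{|H^\kappa-E|<C\kappa\}$ with $|X_{n+1}-\Phi^1X_n|\le\delta$.

Recurrent points of $\Phi^1$ are dense in $\Omega^N$ by Poincar\'e's theorem. Following the orbit of a recurrent point very close to $X\in\mathcal C$, we obtain a $\delta$-chain from $X$ to any point of $\mathcal C$ within distance $\delta/2$ of $X$. By connectedness there is a $\delta$-chain from $X_0$ to $X^b$.

To shorten it, divide $\Omega^N$ into $O(\delta^{-2N})$ cells of diameter at most $\delta$. From $X_n$, jump to the last point of the chain which lies in the cell of $X_{n+1}$, and repeat. The result is a $2\delta$-chain from $X_0$ to $X^b$ which enters each cell at most once. We denote it again by $(X_n)$.

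Take $\delta=c\rho\kappa$ and a smooth $\varsigma:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Set
\[
X_\circ(n+s)=(1-\varsigma(s))\Phi^s X_n+\varsigma(s)\Phi^{s-1}X_{n+1},\qquad0\le s\le1,
\]
and continue by the flow at both ends. The stated bounds hold if $c$ is small. Let $T$ be the end of the chain or the first time on $\p O$, whichever comes first.
\end{proof}

\section{The return map of the weak pair} \label{S:pair}

Let $\Omega_0\subset\Omega$ be a compact set containing, in its interior, all vortex positions occurring in $\CK$ and all the closed disks of radius $R_0$ about $x_1$. Let
\[
\CW=\{\bw\in\Omega_0^{N+2}\mid|w_j-w_k|\ge\gamma^2,\ \forall j\ne k\}.
\]
In this section and the next we study $\dot\bw=\wt Y(\bw)$, where $\wt Y$ is any smooth vector field with
\be \label{E:close}
|\wt Y-Y^+|_{C^3(\CW)}\le\gamma^{4N+7}.
\ee

\subsection{The limit system}

Introduce the coordinates $(X,z,q)$ by $x_j=w_j$ for $2\le j\le N$ and
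\be \label{E:coord}
z=w_{N+1}-w_1,\qquad q=\frac\gamma\kappa(w_{N+1}-w_{N+2}),\qquad x_1=w_1+\frac{\kappa(z+q)}{\mu_1+\kappa}.
\ee
Thus $x_1$ is the center of vorticity of the cluster $w_1,w_{N+1},w_{N+2}$. Write $\CM f=f(z)+Df(z)q$. Since $\kappa/\gamma=O(\gamma)$, Taylor's formula gives, for smooth $f$,
\be \label{E:cluster}
\sum_{j\in\{1,N+1,N+2\}}\mu_jf(w_j)=(\mu_1+\kappa)f(x_1)+\kappa\CM\wt f+O(\kappa\gamma),
\ee
where $\wt f(\zeta)=f(x_1+\zeta)-f(x_1)-Df(x_1)\zeta$. The singular interactions within the cluster cancel in $\dot x_1$. Applying \eqref{E:cluster} to all the other interactions, in both variables for the term $g$, we obtain
\[
\dot X=Y^\kappa(X)+\kappa\CM\bV+O(\kappa\gamma).
\]
The velocity induced at $w_{N+1}$ by $w_{N+2}$ is $-i/(\ep\bar q)$. The velocity induced there by the main vortices and the boundary, relative to that of $w_1$, is $im/\bar z+U(z)+O(\kappa)$, where $U=-i\nabla_\zeta W$.

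Given a path from Lemma \ref{L:path}, write $X=X_\circ(t)+\kappa\ep\er$ and $\tau=t/\ep$. The equations become $dt/d\tau=\ep$ and
\be \label{E:limit} \begin{split}
\frac{dz}{d\tau}&=-\frac i{\bar q}+\ep\Big(\frac{im}{\bar z}+U(z)\Big),\qquad
\frac{dq}{d\tau}=\frac i{\bar q}+\ep\Big(-\frac{im\bar q}{\bar z^2}+DU(z)q\Big),\\
\frac{d\er}{d\tau}&=\CM\bV-\nu(t)+\ep DY\,\er ,
\end{split} \ee
up to errors, with $U$, $\bV$, $DY$ evaluated at $X_\circ(t)$. For fixed $\ep$, the errors are $O(\gamma)$ in $C^1$ on compact subsets of $\{0<|z|<R_0,\ q\ne0\}$, uniformly for $X_\circ(t)\in\CK$. This includes the error from \eqref{E:close}, which the change of variables magnifies by at most $O(\gamma^{-2})$.

Define
\[
\alpha=-\frac{|z|^2+2z\cdot q}{2\ep m},\qquad z=se^{i\phi},\qquad q=e^{i\phi}Q,\quad Q=Q_1+iQ_2 .
\]
When $\alpha$ is differentiated along \eqref{E:limit}, the terms without $U$ cancel. Since $\zeta\cdot U(\zeta)=k(\zeta)$,
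\be \label{E:alpha}
d\alpha/d\tau=-m^{-1}\CM k .
\ee
We use the outgoing and incoming sections
\[
S^\pm=\{s^2=\ep m,\ \pm Q_2>0\},
\]
with the coordinates $t$, $\er$, and
\[
\theta=\phi\pm\pi/2,\qquad P=|Q_2|,\qquad\beta=\alpha/P^2 .
\]

\subsection{One loop and one scattering}

For $\beta>0$ and $0<\chi\le\pi/2$, let $v>0$ solve $ve^{2v}=\beta^{-1}\sin^2\chi$, and define
\be \label{E:Theta}
\Theta(\beta)=\pi+2\int_0^{\pi/2}\frac{1+v\csc^2\chi}{1+2v}\,d\chi .
\ee

\begin{lemma} \label{L:map}
Restrict $(P,\er,\beta)$ to a compact set with $|P-R|\le R/2$, and $X_\circ(t)$ to a compact subset of the interior of $\CK$. For small $\ep$, and then small $\gamma$, the flow of $\wt Y$ defines a map $\CT_1:S^+\to S^-$ and, if $\beta>0$ on the compact set, a map $\CT_2:S^-\to S^+$. As first $\gamma\to0$ and then $\ep\to0$, their $C^1$ distances to the following maps tend to $0$, uniformly in the reference path. Variables which are not displayed are unchanged.
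\begin{align*}
\CT_1^0:&\quad\er\mapsto\er+2\pi P^2\big(\bV(Pe^{i\theta};X_\circ(t))-\nu(t)\big),\qquad\beta\mapsto\beta-\frac{2\pi}mk(Pe^{i\theta};X_\circ(t)),\\
\CT_2^0:&\quad\theta\mapsto\theta+\Theta(\beta).
\end{align*}
Along these transitions $\er$ and $q$ stay bounded, $|z|\ge c\ep$, $|q|\ge c$, and $\bw\in\CW$. The map $\CT_1$ takes a time at least $\ep P^2$.
\end{lemma}

\begin{proof}
For fixed $\ep$ the limit $\gamma\to0$ is regular, so it suffices to consider \eqref{E:limit}. Let $a=\ep m/s$. The definition of $\alpha$ gives
\[
Q_1=-a\alpha-s/2 .
\]
With $\sD=s\,d/d\tau$, equations \eqref{E:limit} and \eqref{E:alpha} become
\be \label{E:blow} \begin{split}
&\sD s=\lambda s,\qquad\sD a=-\lambda a,\qquad\lambda=Q_2/|Q|^2+O(\ep),\\
&\sD\phi=a-Q_1/|Q|^2+O(\ep),\qquad\sD Q_2=Q_1\big(s/|Q|^2-a-\sD\phi\big)+O(\ep),\\
&\sD(\alpha,t,\er)=O(s).
\end{split} \ee
Here $O(\ep)$ and $O(s)$ denote smooth multiples of $\ep=as/m$ and of $s$. So \eqref{E:blow} is a smooth system in $a,s\ge0$ and $\mathbf y=(\phi,Q_2,\alpha,t,\er)$, with uniform $C^2$ bounds. The set $\ep=0$ consists of the two invariant faces $a=0$ and $s=0$, which meet along an edge of equilibria.

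{\it The face $a=0$.} Here $z+q$ is constant and $q$ rotates with angular velocity $|q|^{-2}$. The orbit leaving the edge at $Q_2=P$, $\phi=\theta-\pi/2$ has $z+q=Pe^{i\theta}$. It describes the circle with this center through $z=0$ in $\tau$-time $2\pi P^2$, and returns to the edge at $Q_2=-P$, $\phi=\theta+\pi/2$. If $f$ is harmonic, the mean of $f$ over the circle is $f(Pe^{i\theta})$, and the mean of its normal derivative is $0$. Hence
\[
\int\CM f\,d\tau=2\pi P^2f(Pe^{i\theta}).
\]
Together with \eqref{E:limit} and \eqref{E:alpha}, this gives $\CT_1^0$.

{\it The face $s=0$.} Here $\alpha>0$, $t$, $\er$ are constant, and
\[
\sD a=-aQ_2/|Q|^2,\qquad\sD\phi=a\big(1+\alpha/|Q|^2\big),\qquad\sD Q_2=a\alpha(a+\sD\phi)>0 .
\]
These equations show that $|Q|e^v$ is constant, where $v=\alpha a^2$. On the orbit leaving the edge at $Q_2=-P$ we thus have $|Q|=Pe^{-v}$. The variable $a$ increases until $Q_2=0$, and the orbit then returns symmetrically to the edge at $Q_2=P$. Put $\sin\chi=a\alpha/|Q|$. Then $\sin^2\chi=\beta ve^{2v}$, and on the first half of the orbit
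\[
\frac{da}a=\frac{\cot\chi}{1+2v}\,d\chi,\qquad d\phi=\frac{|Q|^2+\alpha}{|Q|\cos\chi}\,da=\frac{1+v\csc^2\chi}{1+2v}\,d\chi .
\]
So $\phi$ increases by $\Theta(\beta)-\pi$ in total, which gives $\CT_2^0$.

{\it Matching.} Near the edge $\lambda\ne0$, and \eqref{E:blow} gives
\[
d\mathbf y/d\log s=af_1+sf_2
\]
with $f_1,f_2$ bounded in $C^1$. As $as$ is constant along orbits, the integral of $a+s$ with respect to $\log s$ within $\{a,s\le\delta\}$ is at most $2\delta$. Apply Gronwall's inequality to this equation and to its linearization. It follows that the transition maps in $\mathbf y$ between $\{a=\delta\}$, $S^\pm=\{a=s\}$, and $\{s=\delta\}$ are $O(\delta)$-close to the identity in $C^1$, uniformly in $\ep$. The same holds within the two faces, with the edge in place of $S^\pm$.

The remaining parts of the orbits, from $\{s=\delta\}$ to itself and from $\{a=\delta\}$ to itself, take a bounded time for \eqref{E:blow} and end transversally. Their transition maps therefore converge in $C^1$ as $\ep\to0$. Hence $\limsup|\CT_j-\CT_j^0|_{C^1}\le C\delta$ for every small $\delta$.

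The last assertions follow from this description of the orbits. In particular, $|w_{N+1}-w_{N+2}|\ge c\ep\gamma>\gamma^2$ for small $\gamma$.
\end{proof}

\begin{lemma} \label{L:twist}
There exists $c>0$ such that $-\Theta'(\beta)\ge c\beta^{-3/2}$ for all small $\beta>0$.
\end{lemma}

\begin{proof}
Since $\beta\p_\beta v=-v/(1+2v)$, \eqref{E:Theta} gives
\[
-\beta\Theta'(\beta)=2\int_0^{\pi/2}\frac{v(\csc^2\chi-2)}{(1+2v)^3}\,d\chi .
\]
The integrand is bounded below. On the interval $\sqrt\beta\le\sin\chi\le2\sqrt\beta$ we have $1\le ve^{2v}\le4$, so there the integrand is at least $c/\beta$.
\end{proof}

\section{Steering of the point vortices} \label{S:steer}

\begin{proposition} \label{P:steer}
Under the assumptions of Theorem \ref{T:diffusion}, there exists $\ep>0$ such that the following holds for all small $\gamma$. For every $\wt Y$ satisfying \eqref{E:close} and every $X^0$ with $|X^0-X^a|\le\gamma^3$, there is a solution $\bw:[0,T]\to\CW$ of $\dot\bw=\wt Y(\bw)$, with $T\le\gamma^{-4N-1}$, satisfying (2) and (3) of Theorem \ref{T:diffusion}.
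\end{proposition}

\begin{proof}
With $c_1,C_1$ from Lemma \ref{L:span}, let
\[
M=C_1^2/c_1+C_1+1,\qquad\sigma=c_1/20,\qquad\Lambda=\max\{3\pi/c_1,\ (C_1+2)/\sigma\}.
\]
By Lemma \ref{L:twist} and $b\le C_1R^2$, we may fix $R\le\min\{R_0/4,\mu_1/2\}$ so small that
\be \label{E:R}
\tfrac12c_1b(X)\,|\Theta'(\beta)|\ge\Lambda+2,\qquad\forall\ 0<\beta\le2Mb(X),\ X\in\CK .
\ee
From now on constants may depend on $R$. We then choose $\rho$ small, then $\ep$, and finally $\gamma$. The symbol $o(1)$ denotes quantities which can be made as small as we wish by these choices.

On $S^+$ let
\[
\bv=\big(\er,\ \beta-Mb(X_\circ(t))\big),\qquad\|\bv\|=\|\bv\|_{X_\circ(t)} .
\]
A $C^1$ curve in $S^+$ is called {\it admissible} if it is parametrized by $\theta$ over an interval of length $3\pi$ and
\be \label{E:adm}
\|\bv\|\le M,\qquad\|\p_\theta\bv\|\le\sigma,\qquad|P-R|\le\rho,\qquad|\p_\theta t|+|\p_\theta P|\le\rho .
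\ee
We construct a sequence of admissible curves, each contained in the image of the preceding one under $\CT_2\circ\CT_1$.

\vspace{.05in}
\noindent{\bf Step 1. The initial data.} Evaluate $b$, $\Sigma_*$, and the norm at $X^a$. For a small $\lambda>0$, fixed before $\ep$, let
\[
\bv_*=-(1-\lambda)M\Sigma_*/b=\big(\er_*,\,-(1-\lambda)Mb\big),\qquad\|\bv_*\|=(1-\lambda)M .
\]
Consider the points of $S^-$ with
\[
t=0,\qquad X_\bw=X^0,\qquad z+q=R,\qquad\lambda Mb\le\beta\le2\lambda Mb .
\]
On $S^-$ we have $z+q=e^{i\phi}\big(\sqrt{\ep m}\,(\frac12-\alpha)-iP\big)$. So these points form a curve parametrized by $\beta$, on which $(\theta,P)\to(0,R)$ in $C^1$ as $\ep\to0$. By \eqref{E:coord} they all have the same $X$. Put $X_0=X-\kappa\ep\er_*$. Then $|X_0-X^a|\le\kappa$, and Lemma \ref{L:path} provides the reference path $X_\circ$ and a time $T\le\gamma^{-4N-1}$. We have $\er=\er_*$ on the curve.

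In the limit, the image of this curve under $\CT_2$ is
\[
t=0,\qquad P=R,\qquad\theta=\Theta(\beta),\qquad\bv=\bv_*+(0,\beta-\lambda Mb).
\]
Here $|\Theta'|\ge c\lambda^{-3/2}$ by Lemma \ref{L:twist}. On the piece of $\theta$-length $4\pi$ which begins at $\beta=\lambda Mb$, we thus have
\[
\|\bv\|\le(1-\lambda)M+C\lambda^{3/2}<M,\qquad\|\p_\theta\bv\|\le C\lambda^{3/2}<\sigma ,
\]
if $\lambda$ is small. By Lemma \ref{L:map}, the true image contains an admissible curve.

\vspace{.05in}
\noindent{\bf Step 2. The radius of the loops.} Consider a solution with the data of Step 1 which stays in $\CW$ until it meets $S^+$ at a time $t\le T+1$, with $X_\circ(t)\in\CK$, $\|\bv\|\le M$, and $|P-R|\le R/2$. We claim that $|P-R|\le C\ep$.

Since $Y^+$ conserves $H^+$ and $|\nabla H^+|\le C\gamma^{-2}$ on $\CW$, \eqref{E:close} shows that $H^+$ has changed by $O(\gamma^4)$. Expanding the three logarithms within the cluster, and applying \eqref{E:cluster} to the other terms, we find
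\[
H^+=H(X)+\frac{\gamma(\gamma+\kappa)}{2\pi}\log\frac{\kappa|q|}\gamma-m\kappa\Big(\log|z|+\mathrm{Re}\frac qz\Big)+O(\kappa).
\]
The constant in $O(\kappa)$ is independent of $\ep$ once $\gamma$ is small. On $S^\pm$, the value of $|z|$ is fixed and $\mathrm{Re}(q/z)=-\alpha-\frac12$ is bounded. Moreover $H(X)=E+O(\kappa)$ by Lemma \ref{L:path}. As $\gamma^2/2\pi=\kappa/\ep$, the quantity $\log|q|$ has changed by $O(\ep)$. Since $|q|=P+O(\ep)$ on $S^\pm$, the claim follows.

\vspace{.05in}
\noindent{\bf Step 3. The induction.} Take an admissible curve obtained from the data of Step 1, on which $t<T$. Let $t_0,\bv_0$ be the values at its midpoint, and evaluate $F$, $K$, $b$, and the norm at $X_\circ(t_0)$. By \eqref{E:adm}, $|t-t_0|\le5\rho$ on the curve. So these objects differ by $o(1)$ from those at $X_\circ(t)$, and
\[
\|\bv-\bv_0\|\le c_1/4+o(1).
\]
Write $\bv_0=\|\bv_0\|\mathbf n$ with $\|\mathbf n\|=1$, and let $I$ be the interval of length $c_1$ given by Lemma \ref{L:span}. Modulo $2\pi$, it lies in the parameter interval of the curve. On $I$,
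\[
\|\bv_0+F\|^2\le\|\bv_0\|^2-2c_1\|\bv_0\|+C_1^2\le(M-c_1/2)^2 .
\]
The last inequality holds for $\|\bv_0\|=0$ and $\|\bv_0\|=M$ by the choice of $M$, and in between by convexity.

Denote by hats the values after $\CT_2\circ\CT_1$, for $\theta\in I$. Since $|\nu|_{C^3}\le\rho$, Lemma \ref{L:map} and \eqref{E:adm} give
\be \label{E:std}
\hat\bv=\bv+F(\theta)+o(1),\qquad\hat\theta=\theta+\Theta(\hat\beta)+o(1),
\ee
where the errors are small in $C^1(I)$. Thus $\|\hat\bv\|\le M-c_1/8$, and \eqref{E:last} yields $c_1b/9\le\hat\beta\le2Mb$. These two bounds already hold after $\CT_1$, which justifies the application of $\CT_2$. By \eqref{E:last} again,
\[
|\p_\theta\hat\beta|\ge|\p_\theta K|-\sigma b-o(1)\ge c_1b/2 .
\]
Therefore \eqref{E:R} and \eqref{E:std} imply $|\p_\theta\hat\theta|\ge\Lambda$. So the image of $I$ is parametrized by $\hat\theta$ over an interval of length at least $\Lambda c_1\ge3\pi$, and
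\[
\|\p_{\hat\theta}\hat\bv\|\le\frac{\sigma+C_1+o(1)}\Lambda\le\sigma,\qquad|\p_{\hat\theta}\hat t|+|\p_{\hat\theta}\hat P|\le\frac{2\rho}\Lambda\le\rho .
\]
For the second bound we used that $\CT_1^0$ and $\CT_2^0$ fix $t$ and $P$, and that $\ep$ is chosen after $\rho$. Finally $|\hat P-R|\le\rho$ by Step 2. Hence the image contains an admissible curve. None of the smallness conditions depends on the number of steps.

\vspace{.05in}
Each step advances $t$ by at least $\ep R^2/4$. After finitely many steps we obtain a point with $t\ge T$, and so a solution in $\CW$ on $[0,T]$ along which $\er$ is bounded. Then $X_\bw(0)=X^0$ and $|X_\bw-X_\circ|\le C\kappa$. Properties (2) and (3) follow from Lemma \ref{L:path}.
\end{proof}

\section{From point vortices to vortex patches} \label{S:patch}

Let $\mathcal P\subset\{1,\ldots,N+2\}$ be the set of vortices which are to be patches. The others remain point vortices. In this section the exponent $C$ in $\gamma^{-C}$ is an absolute number which may increase from line to line. Multiplicative constants are absorbed by taking $\gamma$ small.

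\begin{proposition} \label{P:patch}
There exists $L$, depending only on $N$, such that for small $\gamma$ and $r=\gamma^L$ there is a vector field $\wt Y$ satisfying \eqref{E:close} with the following property. Let $\bw:[0,T]\to\CW$ solve $\dot\bw=\wt Y(\bw)$, with $T\le\gamma^{-4N-1}$. Then there is a solution of \eqref{E:Euler}, or of the vortex-wave system, on $[0,T]$ whose patches have area $\pi r^2$ and satisfy (1) of Theorem \ref{T:diffusion}. Its point vortices start at $w_j(0)$ and stay within distance $r$ of $w_j(t)$.
\end{proposition}

\subsection{An exponentially accurate ansatz}

Let $\CA^n$ be the Banach algebra of periodic functions with norm $\sum_l(1+|l|)^n|\hat f_l|$. We use the same notation on $S^1\times S^1$. For small real $\xi\in\CA^4$ with mean zero, the curve
\[
\Gamma_\xi(\theta)=\sqrt{1+2\xi(\theta)}\,e^{i\theta}
\]
bounds a domain $D_\xi$ of area $\pi$. Let $\psi_\xi=\frac1{2\pi}\log|\cdot|*\chi_{D_\xi}$, let $u_\xi=i\nabla\psi_\xi$, and let $\CS(\xi)=\psi_\xi\circ\Gamma_\xi$ modulo constants.

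\begin{lemma} \label{L:S}
The maps $\xi\mapsto u_\xi\circ\Gamma_\xi\in\CA^3$ and $\xi\mapsto\CS(\xi)\in\CA^4$ are analytic near $0$. Moreover $\CS(0)=0$, and $\mathcal L=D\CS(0)$ multiplies the $l$-th Fourier coefficient by $\frac12(1-1/|l|)$.
\end{lemma}

\begin{proof}
We have
\[
u_\xi(\Gamma_\xi(\theta))=-\frac1{2\pi}\int_0^{2\pi}\Big(\log|e^{i\theta}-e^{i\theta'}|+\log\Big|\frac{\Gamma_\xi(\theta)-\Gamma_\xi(\theta')}{e^{i\theta}-e^{i\theta'}}\Big|\Big)\Gamma_\xi'(\theta')\,d\theta' .
\]
The divided difference of $e^{il\theta}$ is a sum of $|l|$ monomials of degree at most $|l|+1$. So taking divided differences is bounded from $\CA^4(S^1)$ to $\CA^3(S^1\times S^1)$. The quotient above is therefore close to $1$ in this algebra and analytic in $\xi$. Convolution with the first logarithm is bounded on $\CA^3$. This proves the claim on $u_\xi$. The claim on $\CS$ follows from $\p_\theta\CS=(-iu_\xi\circ\Gamma_\xi)\cdot\Gamma_\xi'$. Finally $\mathcal L\xi=\frac12\xi+\frac1{2\pi}\log|1-e^{i\theta}|*\xi$, which has the stated symbol.
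\end{proof}

For $j\in\mathcal P$ we look for domains $D_j=w_j+rD_{\xi_j}$ with $\xi_j=r\eta_j(\bw)$, where $\eta_j\in\CA^4$ contains only the modes $|l|\ge2$. We also write $\wt Y=Y^++y(\bw)$, and put $\bu=(\eta,y)$.

Let $\wt\psi$ and $\wt u$ be the stream function and the velocity generated by the patches $\frac{\mu_j}{\pi r^2}\chi_{D_j}$ and by the point vortices at $w_j$, $j\notin\mathcal P$. Let $\psi^e_j$ be $\wt\psi$ less the logarithmic potential of the $j$-th vortex. For $j\in\mathcal P$, use the polar angle $\theta=\arg(x-w_j)$ and
\be \label{E:phi}
\varphi_j=\frac{|x-w_j|^2}{2r}-r\Big(\frac12+\xi_j(\theta)\Big).
\ee
Near $\p D_j=\{\varphi_j=0\}$, this function is comparable to the signed distance. In the frame moving with $w_j$, the stream function is $\wt\psi-(i\wt Y_j)\cdot(x-w_j)$. Hence, when $\dot\bw=\wt Y$,
\be \label{E:res}
(\p_t+\wt u\cdot\nabla)\varphi_j=\p_\theta\CR_j\qquad\text{on }\p D_j,
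\ee
where, modulo constants,
\[
\CR_j=-\frac{\mu_j}{\pi r}\CS(r\eta_j)+\frac{\psi_j^e(w_j+r\Gamma_{\xi_j})-\psi_j^e(w_j)}r-(i\wt Y_j)\cdot\Gamma_{\xi_j}-r^2\p_\theta^{-1}(D_\bw\eta_j)\wt Y .
\]
For $j\notin\mathcal P$, the residual is $\CR_j=-i\nabla\psi^e_j(w_j)-\wt Y_j$.

\begin{lemma} \label{L:ansatz}
If $L$ is large, there is a real analytic $\bu(\bw)$ near $\CW$ such that
\[
|\bu|_{C^3(\CW)}\le r\gamma^{-C},\qquad\sup_\CW|\CR_j|\le e^{-1/r},
\]
where functions of $\theta$ are measured in $\CA^4$.
\end{lemma}

\begin{proof}
Complexify the real coordinates. Let $n_*=\lceil1/r\rceil$. For $0\le n\le n_*$, let $|\cdot|_n$ be the supremum norm on the complex neighborhood of $\CW$ of radius $\gamma^3(2-n/n_*)$. The functions $g$, $h$, and $\log|x-x'|$ extend holomorphically to the arguments which occur, and their first four derivatives are bounded by $\gamma^{-C}$. The contribution of the $k$-th patch to $\psi^e_j(x)$ is
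\[
\frac{\mu_k}\pi\int_0^{2\pi}\!\!\int_0^1G\big(x,w_k+rs\Gamma_{\xi_k}(\theta')\big)\big(1+2\xi_k(\theta')\big)s\,ds\,d\theta',
\]
with $g$ in place of $G$ if $k=j$. It is holomorphic in all its variables. Together with its derivatives, it differs from the contribution of a point vortex by $O(r\gamma^{-C})$. By Lemma \ref{L:S} and Taylor's formula,
\[
\CR_j=-\frac{\mu_j}\pi\mathcal L\eta_j-(iy_j)\cdot e^{i\theta}+\CN_j(\bw,\bu)-r^2\p_\theta^{-1}(D_\bw\eta_j)(Y^++y),\qquad j\in\mathcal P,
\]
and $\CR_j=-y_j+\CN_j(\bw,\bu)$ for $j\notin\mathcal P$. Each $\CN_j$ is holomorphic and bounded by $r\gamma^{-C}$ for $|\bu|\le1$.

The linear part $\mathcal B$ of $-\CR$, formed by the terms $\frac{\mu_j}\pi\mathcal L\eta_j+(iy_j)\cdot e^{i\theta}$ and $y_j$, is invertible with $|\mathcal B^{-1}|\le\gamma^{-C}$. Indeed, $y_j$ accounts for the modes $|l|=1$ and $\eta_j$ for the modes $|l|\ge2$. Let $\Psi(\bu)=\bu+\mathcal B^{-1}\CR(\bu)$. Cauchy's estimate gives $|D_\bw\bu|_{n+1}\le r^{-1}\gamma^{-C}|\bu|_n$. Hence, for $|\bu|_n,|\bu'|_n\le\frac12$,
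\[
|\Psi(\bu)|_{n+1}\le r\gamma^{-C},\qquad|\Psi(\bu)-\Psi(\bu')|_{n+1}\le r\gamma^{-C}|\bu-\bu'|_n .
\]
The iterates $\bu_0=0$, $\bu_{n+1}=\Psi(\bu_n)$ therefore satisfy $|\bu_{n+1}-\bu_n|_{n+1}\le(r\gamma^{-C})^{n+1}$, and they are real for real $\bw$. Take $\bu=\bu_{n_*-1}$. Its residual is $\mathcal B(\bu_{n_*}-\bu_{n_*-1})$, which is at most $e^{-1/r}$. The $C^3$ bound follows from Cauchy's estimate.
\end{proof}

In particular, \eqref{E:close} holds for large $L$, and $|\xi_j|_{\CA^4}\le r^2\gamma^{-C}$.

\subsection{Stability of the ansatz}

Although the vorticity is of order $r^{-2}$, the errors grow only at the rate $\gamma^{-C}$. The first reason is the following.

\begin{lemma} \label{L:transport}
On $\{|\varphi_j|\le r^3\}$ we have $|(\p_t+\wt u\cdot\nabla)\varphi_j|\le\gamma^{-C}|\varphi_j|+e^{-1/r}$.
\end{lemma}

\begin{proof}
In the coordinates $(\varphi_j,\theta)$ the area element is $r\,d\varphi_jd\theta$. So the velocity $(\dot\varphi_j,\dot\theta)$ of the flow of $\wt u$ in these coordinates satisfies $\p_{\varphi_j}\dot\varphi_j=-\p_\theta\dot\theta$. By \eqref{E:res}, it suffices to show $|\p_\theta\dot\theta|\le\gamma^{-C}$. With $\zeta=(x-w_j)/r$,
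\[
\dot\theta=\frac{\mu_j}{\pi r^2}\,\frac{i\zeta\cdot u_{\xi_j}(\zeta)}{|\zeta|^2}+\frac{i\zeta\cdot(-i\nabla\psi_j^e(x)-\wt Y_j)}{r|\zeta|^2}.
\]
The second term and its $\theta$-derivative are $O(\gamma^{-C})$, because $-i\nabla\psi^e_j(w_j)-\wt Y_j=O(r\gamma^{-C})$.

On $\p D_j$, Lemma \ref{L:S} shows that the first term equals $\frac{\mu_j}{\pi r^2}\big(\frac12+O(|\xi_j|_{\CA^4})\big)$ in $\CA^3$. So its $\theta$-derivative is $O(\gamma^{-C})$ there. The field $u_\xi$ is harmonic on each side of the $C^4$ curve $\p D_\xi$, with $C^3$ boundary values. By the Schauder estimates it is uniformly $C^2$ up to the curve from each side. Away from $\p D_j$, the $\theta$-derivative of the first term therefore changes by $O(r^{-3}|\varphi_j|)=O(1)$.
\end{proof}

\noindent{\it Proof of Proposition \ref{P:patch}.} Consider the exact solution whose initial value is the ansatz at $\bw(0)$. Denote its velocity by $u$, its patches by $\Omega_j(t)$, and its point vortices by $\hat w_j(t)$. For \eqref{E:Euler} it is the global Yudovich solution. For the vortex-wave system it exists as long as the point vortices stay away from the patches, from each other, and from $\p\Omega$, since they then act through smooth velocity fields (cf.\ \cite{MP91}).

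Let $\chi_j=\chi_{\Omega_j}-\chi_{D_j}$. We work on the maximal time interval on which
\be \label{E:boot}
\mathrm{supp}\,\chi_j\subset\{|\varphi_j|\le r^3\},\quad j\in\mathcal P,\qquad\qquad|\hat w_j-w_j|\le r^3,\quad j\notin\mathcal P .
\ee
Define
\[
J_j=\frac1r\int\chi_j\varphi_j\,dx=\frac1r\int|\chi_j||\varphi_j|\,dx,\quad j\in\mathcal P,\qquad\quad J_j=|\hat w_j-w_j|^2,\quad j\notin\mathcal P,
\]
and $J=\sum J_j$. The set $\{|\varphi_j|\le s\}$ has area $O(rs)$ for $s\le r/4$. Splitting the integral of $|\chi_j|$ at $s=\sqrt{J_j}$ gives
\be \label{E:L1}
|\chi_j|_{L^1}\le Cr\sqrt{J_j}.
\ee
Each $\chi_k$ has integral zero and is supported in $B(w_k,2r)$. Hence, near $w_j$,
\be \label{E:diff}
u-\wt u=\frac{\mu_j}{2\pi^2r^2}\int\frac{i(x-x')}{|x-x'|^2}\chi_j(x')\,dx'+O(\gamma^{-C}\sqrt J).
\ee
For $j\notin\mathcal P$, the regular parts of $u$ and $\wt u$ near $w_j$ likewise differ by $O(\gamma^{-C}\sqrt J)$.

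Modify $\varphi_j$ near $w_j$ so that it is $C^1$ there. Since $\varphi_j=0$ on $\p D_j$ and $\nabla\cdot u=0$,
\[
\frac d{dt}\int_{D_j}\varphi_j\,dx=\int_{D_j}\p_t\varphi_j\,dx=\int_{D_j}(\p_t+u\cdot\nabla)\varphi_j\,dx .
\]
As $\Omega_j$ is transported by $u$, we obtain
\[
r\dot J_j=\int\chi_j(\p_t+\wt u\cdot\nabla)\varphi_j\,dx+\int\chi_j(u-\wt u)\cdot\nabla\varphi_j\,dx .
\]
By Lemma \ref{L:transport} and \eqref{E:L1}, the first integral is at most $r\gamma^{-C}J+Cre^{-1/r}\sqrt J$. The last term of \eqref{E:diff} contributes at most $r\gamma^{-C}J$ to the second integral. After symmetrization, the first term of \eqref{E:diff} contributes
\[
\frac{\mu_j}{4\pi^2r^2}\iint\chi_j(x)\chi_j(x')\frac{i(x-x')}{|x-x'|^2}\cdot\big(\nabla\varphi_j(x)-\nabla\varphi_j(x')\big)\,dx\,dx' .
\]
The quadratic part of \eqref{E:phi} drops out of this integral. The gradient of the remaining part $-r\xi_j(\theta)$ has Lipschitz constant at most $r\gamma^{-C}$ on the annulus $r/2\le|x-w_j|\le2r$. By \eqref{E:L1}, this contribution is also at most $r\gamma^{-C}J$.

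For $j\notin\mathcal P$ we have directly $|\p_t(\hat w_j-w_j)|\le\gamma^{-C}\sqrt J+e^{-1/r}$. Altogether,
\[
\dot J\le\gamma^{-C}J+Ce^{-1/r}\sqrt J,\qquad J(0)=0 .
\]
Choose $L\ge C+4N+2$, so that $\gamma^{-C}T\le\gamma/r$. Gronwall's inequality then gives $\sqrt J\le e^{-1/(2r)}$.

The integral in \eqref{E:diff} is $O(|\chi_j|_{L^1}^{1/2})$, so $|u-\wt u|\le e^{-1/(5r)}$ near each patch. A particle on $\p\Omega_j$ starts with $\varphi_j=0$. By Lemma \ref{L:transport} and Gronwall's inequality, it keeps $|\varphi_j|\le e^{-1/(6r)}$. By continuity in time, the support of $\chi_j$ lies in the same strip. This improves \eqref{E:boot}, which therefore holds on $[0,T]$. Since $|\xi_j|\le r^2\gamma^{-C}$, the proposition follows. \hfill$\square$

\section{Proofs of the main theorems} \label{S:proofs}

\noindent{\it Proof of Theorem \ref{T:diffusion}.} Fix $\ep$ as in Proposition \ref{P:steer}. Apply that proposition to the vector field $\wt Y$ of Proposition \ref{P:patch}, with $\mathcal P=\{1,\ldots,N+2\}$ or $\mathcal P=\{N+1,N+2\}$. Then apply Proposition \ref{P:patch} to the resulting path. \hfill$\square$

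\vspace{.08in}
Suppose that a non-exceptional critical point $X_*$ is not a strict local extremum. Punctured balls are connected, so $X_*$ is not isolated in its level set. This set is real analytic and hence locally path connected \cite{Lo64}. Thus for a small ball $O$ about $X_*$, the component of $X_*$ in $O\cap\{H=H(X_*)\}$ contains some $X^b\ne X_*$.

Being exceptional is a closed condition, because in \eqref{E:exc} the linear part of $\ell$ is bounded when $Z$ is normalized. So we may assume that $\overline O$ contains no exceptional configuration. Theorem \ref{T:diffusion} then applies with $X^a=X_*$. Both alternatives in (3) give
\be \label{E:exit}
|X_\bw(T)-X_*|\ge c_*>0,
\ee
with $c_*$ independent of $\gamma$. For $1\le p\le p_0$, the weak pair has $L^p$ norm at most
\be \label{E:small}
3\gamma(\pi r^2)^{\frac1p-1}\le3\gamma\,r^{-\frac1{2L}}=3\gamma^{1/2}.
\ee

\vspace{.05in}
\noindent{\it Proof of Theorem \ref{T:patch}.} By \cite[Theorem 1.1 and its proof]{LWZ}, there is $X(r)=X_*+O(r)$ such that $\Omega_j^*$ lies between the disks $B(x_j(r),r\pm Cr^3)$. Take $\gamma=r^{1/L}$ and $X^0=X(r)$ in Theorem \ref{T:diffusion}. For $j\le N$, the symmetric difference of $\Omega_j(0)$ and $\Omega_j^*$ has area $O(r^3)$. With \eqref{E:small},
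\[
|\omega(0)-\omega_r^*|_{L^p}\le Cr^{\frac3p-2}+3\gamma^{1/2}\le r^{\frac1{3L}} .
\]
The weak patches are disjoint from the others and have smaller vorticity, so the $L^\infty$ norm is unchanged. The conclusion follows from \eqref{E:exit}. \hfill$\square$

\vspace{.08in}
\noindent{\it Proof of Theorem \ref{T:VW}.} If $X_*$ is not a strict local extremum, take $X^0=X_*$ in the point vortex version of Theorem \ref{T:diffusion} and let $\gamma\to0$. Instability follows from \eqref{E:exit} and \eqref{E:small}.

Conversely, the vortex-wave system conserves $|\omega'|_{L^p}$ and the energy
\[
H(X)+\int\psi_X\,\omega'\,dx+\frac12\iint G(x,y)\omega'(x)\omega'(y)\,dx\,dy .
\]
Since $p>1$, the two integrals are $O(|\omega'|_{L^p}+|\omega'|^2_{L^p})$, uniformly for $X$ near $X_*$. Hence $|H(X(t))-H(X_*)|\le C\delta$ as long as $|X(t)-X_*|\le\epsilon$. At a strict local extremum, $|H-H(X_*)|$ has a positive minimum on the sphere $|X-X_*|=\epsilon$ for small $\epsilon$. So this sphere is not reached if $\delta$ is small. \hfill$\square$

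\begin{remark} \label{R:example}
Linearly stable saddles occur, for instance, when a vortex pair is held at rest by an opposing stream. Let $\Omega$ be symmetric about the real axis. Let $h=\Lambda h_0$, with $\Lambda$ large and $h_0$ odd under the reflection. Suppose that $U=-\p_2h_0$, restricted to the axis, has a positive non-degenerate local minimum at $0$. Four small holes at $\pm2\pm i$ in a large disk, with suitable circulations, produce such a stream.

Take $\mu_1=-\mu_2=1$ and $x_{1,2}=c\pm d/(2\Lambda)$. Then
\[
H=const+\frac1{2\pi}\log|d|+d\cdot\nabla h_0(c)+O(\Lambda^{-2}),
\]
which has a non-degenerate symmetric critical point near $c=0$, $d=i/(2\pi U(0))$. Its Hessian is negative definite on the plane $(\mathrm{Re}\,c,\mathrm{Im}\,d)$ of symmetric variations, and positive definite on the plane $(\mathrm{Im}\,c,\mathrm{Re}\,d)$ of antisymmetric ones. The linearized flow preserves both planes and is therefore stable.

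The steady patches are symmetric by their local uniqueness. So the 4-dim Hamiltonian block in \cite[Theorem 1.2]{LWZ} also splits into two elliptic blocks, and the patches are linearly stable. The domain may be chosen with a nowhere analytic outer boundary, and then Theorems \ref{T:patch} and \ref{T:VW} apply.
\end{remark}

\end{document}
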